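\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cel}{\mathrm{c}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\tcf}{\mathrm{tcf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\rest}{{\restriction}}
\newcommand{\ba}{\mathbb{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
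\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{More on the cellularity of free products\\ of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We sharpen Shelah's solution of a problem of Monk by showing that
\begin{quotation}
\noindent if \emph{$\mu$ is a singular strong limit cardinal and $2^\mu=\mu^+$,}

\noindent then \emph{some Boolean algebras $\ba_1,\ba_2$ satisfy $\cel(\ba_1)=\mu$,
$\cel(\ba_2)\leq\cf(\mu)^{+3}$ and $\cel(\ba_1*\ba_2)=\mu^+$.}
\end{quotation}
The earlier bound on $\cel(\ba_2)$ was $2^{\cf(\mu)}$. Under the same hypothesis, an algebra of cellularity below $\mu$ has such a partner $\ba_1$ exactly when it fails the $\mu^+$-Knaster property. Starting from a supercompact cardinal, we also show that the hypothesis $2^\mu=\mu^+$ cannot be dropped, even if $\cel(\ba_2)$ may be any cardinal below $\mu$. This answers a question of Shelah.
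\end{abstract}

\section{Introduction}

\begin{notation}
\begin{enumerate}
\item The $n$-th cardinal successor of $\kappa$ is $\kappa^{+n}$. All ideals are proper. If $J$ is an ideal on $\sigma$, then $f<_J g$ means $\{j<\sigma: f(j)\geq g(j)\}\in J$; similarly for $\leq_J$.
\item For a Boolean algebra $\ba$ we write $\ba^+=\ba\setminus\{\bz\}$. In the free product $\ba_1*\ba_2$ the elements $a\cap b$ with $a\in\ba_1^+$, $b\in\ba_2^+$ are dense. Two of them, $a\cap b$ and $a'\cap b'$, are disjoint iff $a\cap a'=\bz$ or $b\cap b'=\bz$.
\item A \emph{graph} is a symmetric irreflexive relation. A set of vertices is \emph{independent} if no two of its members are adjacent, and a \emph{clique} if any two distinct members are adjacent.
\end{enumerate}
\end{notation}

\begin{definition}
\begin{enumerate}
\item $\ba$ is \emph{$\lambda$-cc} if $\ba^+$ does not contain $\lambda$ pairwise disjoint elements. The \emph{cellularity} $\cel(\ba)$ is the least infinite $\chi$ such that $\ba$ is $\chi^+$-cc.
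\item A subset of $\ba^+$ is \emph{linked} if no two of its members are disjoint. $\ba$ is \emph{$\chi$-linked} if $\ba^+$ is a union of at most $\chi$ linked sets.
\item $\ba$ is \emph{$\lambda$-Knaster} if every $\lambda$-sequence in $\ba^+$ has a linked subsequence of length $\lambda$.
\end{enumerate}
\end{definition}

The free product of a $\lambda$-cc algebra and a $\lambda$-Knaster algebra is $\lambda$-cc. The Erd\H{o}s--Rado relation $(\chi^\sigma)^+\to((\chi^\sigma)^+,\sigma^+)^2$ gives
\begin{equation}\label{ER}
\cel(\ba_1*\ba_2)\leq\cel(\ba_1)^{\cel(\ba_2)}.
\end{equation}
Our subject is the following question, which grew out of Problem 1 of Monk \cite{Mo}.

\begin{problem}\label{prob}
Let $\mu$ be a singular strong limit cardinal and $\kappa=\cf(\mu)$. Are there $\ba_1,\ba_2$ with $\cel(\ba_1)=\mu$, $\cel(\ba_2)<\mu$ and $\cel(\ba_1*\ba_2)>\mu$? If so, how small can $\cel(\ba_2)$ be?
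\end{problem}

By (\ref{ER}), such a pair has $\cel(\ba_2)\geq\kappa$. Assuming $2^\mu=\mu^+$, Shelah \cite[4.4]{Sh575} found a pair with $\cel(\ba_2)\leq 2^\kappa$. He lowered the bound to $2^{<\kappa}$ under an approachability assumption \cite[5.15]{Sh575}, and his Section 6 gives further examples under extra hypotheses. (Item numbers in \cite{Sh575} refer to the 1995 arXiv text.) The cardinal $2^\kappa$, and $2^{<\kappa}$ when $\kappa$ is uncountable, can be arbitrarily large below $\mu$. We obtain a bound that depends on $\kappa$ alone, with no added hypothesis.

\medskip
\noindent\textbf{Theorem A} (see \ref{main}). \emph{If $2^\mu=\mu^+$, then Problem \ref{prob} has a solution with $\cel(\ba_2)\leq\min\{2^\kappa,\kappa^{+3}\}$.}

\medskip
Only one of the two algebras has to be built, because of the next result.

\medskip
\noindent\textbf{Theorem B} (see \ref{partner}). \emph{If $2^\mu=\mu^+$ and $\cel(\ba)<\mu$, then $\ba$ is $\mu^+$-Knaster iff $\bA*\ba$ is $\mu^+$-cc for every $\mu^+$-cc algebra $\bA$.}

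\medskip
One would like to remove the assumption $2^\mu=\mu^+$ from Theorem A. This is impossible.

\medskip
\noindent\textbf{Theorem C} (see \ref{con}). \emph{Relative to a supercompact cardinal, it is consistent that $\mu$ is a strong limit of cofinality $\aleph_0$, $2^\mu>\mu^+$, and every Boolean algebra of cellularity $<\mu$ and cardinality $<2^\mu$ is $\mu$-linked. Problem \ref{prob} then has no solution at $\mu$.}

\medskip
Theorem C answers the consistency question in \cite[Problem 6.14]{Sh575}. Shelah anticipated a result of this kind in \cite[4.5, 6.12]{Sh575}, without a proof. The nearest proved results we know are those of \cite[\S6]{Sh620}. They rest on Gitik and Shelah \cite{GS} and concern products and completions of free algebras.

The least value of $\cel(\ba_2)$ that $2^\mu=\mu^+$ guarantees now lies between $\kappa$ and $\kappa^{+3}$. We do not determine it; see \ref{cohen} and \ref{open}.

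\begin{remark}[Sources of the methods]
The shift graphs, the use of the first difference of two branches, and the diagonal choice of branches come from \cite{Sh575}. Lemma \ref{sparse} is Shelah's club guessing argument, arranged as in \cite[\S2]{AM}. Sparse families, including the bound $\aleph_4$ at $\aleph_\omega$, appear in \cite{KMS}. For $\kappa=\aleph_0$, Theorem A can also be assembled from that argument and \cite[\S5]{Sh575}. The new step in Theorem A is the treatment of limit levels, which removes $2^{<\kappa}$ when $\kappa$ is uncountable. Lemma \ref{opengraph} is Todorcevic's argument for open graphs \cite[\S4]{To}, moved from $\aleph_0$ to $\mu$. Projections to small subalgebras are used in the spirit of \cite{Sh92}. Altering a generic filter at a few places before lifting an embedding, as in \ref{measure}, is a technique of Woodin; see \cite{Cu}.
\end{remark}

\section{Preliminaries: sparse families}

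We use the $\Delta$-system lemma in the following form.

\begin{fact}\label{delta}
Let $\theta$ be regular and uncountable, and let $|\alpha|^{|\gamma|}<\theta$ for all $\alpha<\theta$ (for example, let $\gamma$ be finite). Given sequences $s_\xi$ $(\xi<\theta)$ of length $\gamma$, there is $Z\in[\theta]^\theta$ such that:
\begin{quotation}
\noindent if $\xi\neq\zeta$ are in $Z$ and $s_\xi(l)=s_\zeta(m)$,

\noindent then $s_\varepsilon(l)=s_\varepsilon(m)=s_\xi(l)$ for all $\varepsilon\in Z$.
\end{quotation}
\end{fact}

\noindent [Make the ranges a $\Delta$-system, then fix which positions hold which members of the root.]

\begin{definition}
A sequence of sets $\langle u_\alpha:\alpha\in D\rangle$ is \emph{$\theta$-sparse} if $|\{\alpha\in D:u_\alpha\subseteq S\}|<\theta$ whenever $|S|<\theta$.
\end{definition}

We quote two theorems of Shelah. For the first see \cite[Ch.~III]{Shg} or \cite[\S2]{AM}. For the second see \cite[Claim 1.3]{Sh898} and \cite[17.16]{ShE12}. The second is needed only when $\cf(\mu)>\aleph_0$.

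\begin{fact}\label{pcf}
\begin{enumerate}
\item For regular $\kappa$ there are sets $C_\xi\subseteq\kappa^{+3}$ $(\xi<\kappa^{+3})$, each of order type $\kappa^+$, such that every club of $\kappa^{+3}$ includes some $C_\xi$.
\item If $\mu$ is a singular strong limit of uncountable cofinality, then $\pp(\rho)=^+2^\rho$ for a club of singular strong limit $\rho<\mu$. Thus, for such $\rho$ and each regular $\lambda\in(\rho,2^\rho]$, there are regular $\lambda_j<\rho$ $(j<\cf(\rho))$ and an ideal $J$ on $\cf(\rho)$ with $\lim_J\lambda_j=\rho$ and $\tcf(\prod_j\lambda_j/J)\geq\lambda$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{sparse}
Assume that
\begin{description}
\item[(a)] $\kappa$ is regular, $\theta=\kappa^{+4}$, and $J$ is an ideal on some $\sigma\leq\kappa$;
\item[(b)] $\lambda_j\in(\theta,\rho)$ is regular for $j<\sigma$;
\item[(c)] every subset of $\prod_{j<\sigma}\lambda_j$ of size $<\lambda$ has a $<_J$-upper bound.
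\end{description}
Then $[\rho]^{\leq\kappa}$ contains a $\theta$-sparse sequence of length $\lambda$.
\end{lemma}

\begin{proof}
For $\gamma<\lambda$ of cofinality $\kappa^{+3}$ fix a club $E_\gamma\subseteq\gamma$ of order type $\kappa^{+3}$. Choose a $<_J$-increasing sequence $\langle f_\gamma:\gamma<\lambda\rangle$ in $\prod_j\lambda_j$ such that
\[\cf(\gamma)=\kappa^{+3}\ \Rightarrow\ f_\gamma(j)>\sup\{f_\alpha(j):\alpha\in E_\gamma\}\text{ for all }j<\sigma.\]
We show that the sets $u_\gamma=\rng(f_\gamma)$ are as required.

Suppose not. Then there are $Y\subseteq\lambda$ of order type $\theta$ and $S$ of size at most $\kappa^{+3}$ with $u_\alpha\subseteq S$ for all $\alpha\in Y$. We may assume $|S|\leq\kappa$. Indeed, if $|S|>\kappa$, well-order $S$ in type $|S|$. Each $u_\alpha$ is then bounded, and $\theta$ of them have the same bound. Repeat this at most three times.

Let $\delta=\sup Y$ and take the sets $C_\xi$ from \ref{pcf}(1). We define a strictly increasing continuous sequence $\langle\gamma_i:i<\kappa^{+3}\rangle$ below $\delta$. Given $\gamma_k$ for $k\leq i$, put
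\[h_{\xi,i}(j)=\sup\{f_{\gamma_k}(j):k\in C_\xi\cap(i+1)\}.\]
Since $\cf(\delta)>\kappa^{+3}$, we can choose $\gamma_{i+1}\in Y$ above $\gamma_i$ so that, for every $\xi$,
\[(\exists\alpha<\delta)(h_{\xi,i}<_Jf_\alpha)\ \Rightarrow\ h_{\xi,i}<_Jf_{\gamma_{i+1}}.\]

Let $\gamma=\sup_i\gamma_i$, so $\gamma<\delta$ and $\cf(\gamma)=\kappa^{+3}$. Fix $\xi$ such that $\gamma_i\in E_\gamma$ for all $i\in C_\xi$. For $i\in C_\xi$ let $i'$ be the next element of $C_\xi$. The function $h_{\xi,i}$ is everywhere below $f_\gamma$, so $h_{\xi,i}<_Jf_{\gamma_{i+1}}\leq_Jf_{\gamma_{i'}}$. Hence for some $j<\sigma$,
\[h_{\xi,i}(j)<f_{\gamma_{i+1}}(j)\leq f_{\gamma_{i'}}(j).\]
One $j$ works for $\kappa^+$ many $i\in C_\xi$. If $i<k$ are two of these, then $i'\leq k$, and so
\[f_{\gamma_{i+1}}(j)\leq f_{\gamma_{i'}}(j)\leq h_{\xi,k}(j)<f_{\gamma_{k+1}}(j).\]
This gives $\kappa^+$ distinct members of $S$, a contradiction.
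\end{proof}

\begin{proposition}\label{levels}
Let $\mu$ be a singular strong limit, $\kappa=\cf(\mu)$, and let $\theta$ be $(2^\kappa)^+$ or $\kappa^{+4}$. There is an increasing continuous sequence of cardinals $\langle\mu_j:j<\kappa\rangle$ with limit $\mu$ such that:
\begin{description}
\item[(a)] $\mu_0>\theta$ and $\mu_{j+1}\geq(2^{2^{\mu_j}})^+$;
\item[(b)] $[\mu]^{\leq\kappa}$ contains a $\theta$-sparse sequence of length $\mu^+$;
\item[(c)] for each limit ordinal $0<i<\kappa$, $[\mu_i]^{\leq\kappa}$ contains a $\theta$-sparse sequence of length $2^{\mu_i}$.
\end{description}
\end{proposition}

\begin{proof}
Choose a sequence satisfying (a). If $\kappa>\aleph_0$, choose it inside the club of \ref{pcf}(2). For limit $i$, the cardinal $\mu_i$ is a strong limit of cofinality $<\kappa$.

If $\theta=(2^\kappa)^+$, every one-to-one sequence of sets of size at most $\kappa$ is $\theta$-sparse. There are enough such sets, as $\mu^\kappa\geq\mu^+$ and $\mu_i^\kappa\geq 2^{\mu_i}$.

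Now let $\theta=\kappa^{+4}$. For (b), apply \ref{sparse} with $\lambda=\mu^+$, $\lambda_j=\mu_j^+$ and the ideal of bounded subsets of $\kappa$. Its hypothesis (c) holds because a family $\{g_\varepsilon:\varepsilon<\mu\}$ is bounded by the function $j\mapsto\sup_{\varepsilon<\mu_j}(g_\varepsilon(j)+1)$.

For (c) put $\rho=\mu_i$. In \ref{pcf}(2) we may assume that all $\lambda_j$ exceed $\theta$, by changing them on a set in $J$. So \ref{sparse} gives $\theta$-sparse sequences in $[\rho]^{\leq\kappa}$ of every regular length in $(\rho,2^\rho]$. This suffices if $2^\rho$ is regular.

Otherwise $\tau=\cf(2^\rho)$ lies in $(\rho,2^\rho)$. Partition $2^\rho$ into sets $D_\varepsilon$ $(\varepsilon<\tau)$ of size $<2^\rho$. Take $\theta$-sparse sequences $\langle v_\varepsilon:\varepsilon<\tau\rangle$ and $\langle u^\varepsilon_\alpha:\alpha\in D_\varepsilon\rangle$, and put $u_\alpha=v_\varepsilon\cup u^\varepsilon_\alpha$ for $\alpha\in D_\varepsilon$. As $\theta$ is regular, the resulting sequence is $\theta$-sparse.
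\end{proof}

\section{Getting a partner for a non-Knaster algebra}

\begin{definition}
For a graph $G$, let $\p(G)$ be the set of finite independent sets, ordered by reverse inclusion. Let $\ba(G)$ be its Boolean completion, and let $e_y\in\ba(G)^+$ be the image of $\{y\}$.
\end{definition}

Two conditions are compatible iff their union is independent. So $e_y\cap e_z=\bz$ iff $y$ and $z$ are adjacent. If $G$ has $\mu^+=2^\mu$ vertices and $\p(G)$ is $\mu^+$-cc, then $|\ba(G)|\leq(\mu^+)^\mu=\mu^+$.

\begin{lemma}\label{opengraph}
Assume that
\begin{description}
\item[(a)] $2^\mu=\mu^+$, and $X$ is a topological space with a base of size at most $\mu$;
\item[(b)] $R$ is a graph on $X$ which is open in $X^2$;
\item[(c)] $X$ is not a union of $\mu$ independent sets.
\end{description}
Then there is $Y\in[X]^{\mu^+}$ such that, among any $\mu^+$ finite cliques in $Y$, there are two whose union is a clique.
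\end{lemma}

\begin{proof}
List the closed subsets of the powers $X^{n+1}$, $n<\omega$, as $\langle F_\xi:\xi<\mu^+\rangle$. For $F\subseteq X^{n+1}$ and $\bar y\in X^n$ write $F(\bar y)=\{z:\bar y^\frown\langle z\rangle\in F\}$.

Using (c), choose distinct points $y_\beta$ $(\beta<\mu^+)$ by recursion. We require that $y_\beta$ lie in no independent set of the form $F_\xi(\bar y)$, where $\xi<\beta$ and $\bar y$ is a sequence from $\{y_\alpha:\alpha<\beta\}$. Let $Y=\{y_\beta:\beta<\mu^+\}$, ordered by the indices.

\begin{claim}
Among any $\mu^+$ increasing $n$-tuples from $Y$ with pairwise disjoint ranges there are two, $\bar y$ and $\bar y'$, with $y(l)\,R\,y'(l)$ for all $l<n$.
\end{claim}

\noindent\emph{Why?} We use induction on $n$. Let $D$ be such a family of $(n+1)$-tuples, and let $F_\xi$ be its closure. All but at most $\mu$ members $\bar y^\frown\langle y_\beta\rangle$ of $D$ have $\beta>\xi$. For these, $y_\beta\in F_\xi(\bar y)$, so $F_\xi(\bar y)$ is not independent. Hence there are basic open sets $U,W$, both meeting $F_\xi(\bar y)$, with $U\times W\subseteq R$. The same $U,W$ work for $\mu^+$ members of $D$.

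By the induction hypothesis, two of these members have initial parts $\bar y,\bar y'$ that are adjacent in every coordinate. (For $n=0$ this is vacuous.) Choose neighbourhoods $O,O'\subseteq X^n$ of $\bar y,\bar y'$ such that any point of $O$ and any point of $O'$ are adjacent in every coordinate. The open sets $O\times U$ and $O'\times W$ meet $F_\xi$, so both meet $D$. This proves the claim.

\medskip
Now let $\mu^+$ finite cliques in $Y$ be given. Pass to a $\Delta$-system and remove the root. So we may assume that they are pairwise disjoint and of one size $n$. For each of them choose basic neighbourhoods $U_l$ of its $l$-th point with $U_l\times U_m\subseteq R$ for $l\neq m$. We may assume that these neighbourhoods are the same for all the cliques. The two cliques provided by the claim then have a clique as their union.
\end{proof}

The next lemma shows that disjointness in any algebra of small cellularity is an open relation on a large set. It does not use $2^\mu=\mu^+$.

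\begin{lemma}\label{proj}
Let $\mu$ be a singular strong limit, $\cel(\ba)<\mu$, and $b_\alpha\in\ba^+$ for $\alpha<\mu^+$. Then there are $X\in[\mu^+]^{\mu^+}$ and a topology on $X$, with a base of size at most $\mu$, in which $\{(\alpha,\beta)\in X^2:b_\alpha\cap b_\beta=\bz\}$ is open.
\end{lemma}

\begin{proof}
We may assume that $\ba$ is complete. Let $\kappa=\cf(\mu)$ and fix a regular $\theta<\mu$ above $\kappa$ and $\cel(\ba)$. Fix cardinals $\nu_j=\nu_j^\theta<\mu$ $(j<\kappa)$ cofinal in $\mu$. By the $\theta$-cc, a set of size at most $\nu_j$ generates a complete subalgebra of size at most $\nu_j$.

For a complete subalgebra $\bC$, let $\pi_\bC(b)$ be the least member of $\bC$ above $b$. For $c\in\bC$ we have
\begin{equation}\label{pi}
c\cap b=\bz\iff c\cap\pi_\bC(b)=\bz.
\end{equation}
A \emph{frame} is a sequence $\langle\bC_j:j<\kappa\rangle$ of complete subalgebras with $|\bC_j|\leq\nu_j$. Call $X\subseteq\mu^+$ \emph{faithful} for the frame if, for all $\alpha,\beta\in X$,
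\[b_\alpha\cap b_\beta=\bz\ \Rightarrow\ (\exists j<\kappa)\big(\pi_{\bC_j}(b_\alpha)\cap\pi_{\bC_j}(b_\beta)=\bz\big).\]

\begin{claim}
Some frame has a faithful set of size $\mu^+$.
\end{claim}

\noindent\emph{Why?} Suppose not. By recursion on $\xi<\theta$, choose frames $\langle\bC^\xi_j:j<\kappa\rangle$, increasing with $\xi$ in each coordinate, and maximal faithful sets $X_\xi$ for them. Since $|X_\xi|\leq\mu$, we can arrange that $b_\alpha\in\bigcup_j\bC^{\xi+1}_j$ for all $\alpha\in X_\xi$. Write $\pi^\xi_j$ for the projection to $\bC^\xi_j$.

Pick $\beta\in\mu^+\setminus\bigcup_{\xi<\theta}X_\xi$. For each $j$ the sequence $\langle\pi^\xi_j(b_\beta):\xi<\theta\rangle$ is non-increasing, so by the $\theta$-cc it is eventually constant. As $\kappa<\theta$, there is $\xi$ with $\pi^\xi_j(b_\beta)=\pi^{\xi+1}_j(b_\beta)$ for all $j$.

Suppose $\alpha\in X_\xi$ and $b_\alpha\cap b_\beta=\bz$. Take $j$ with $b_\alpha\in\bC^{\xi+1}_j$. By (\ref{pi}), $b_\alpha$ is disjoint from $\pi^{\xi+1}_j(b_\beta)=\pi^\xi_j(b_\beta)$. By (\ref{pi}) again, $\pi^\xi_j(b_\alpha)\cap\pi^\xi_j(b_\beta)=\bz$. So $X_\xi\cup\{\beta\}$ is faithful for the $\xi$-th frame, against maximality. This proves the claim.

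\medskip
Take a frame and a set $X$ as in the claim. Give $X$ the topology generated by the sets $U_{j,c}=\{\alpha\in X:b_\alpha\leq c\}$, for $j<\kappa$ and $c\in\bC_j$. There are at most $\mu$ of them. By faithfulness, the relation in question is the union of the sets $U_{j,c}\times U_{j,d}$ with $c\cap d=\bz$.
\end{proof}

\begin{theorem}\label{partner}
Let $\mu$ be a singular strong limit, $2^\mu=\mu^+$ and $\cel(\ba)<\mu$. The following are equivalent:
\begin{description}
\item[(a)] $\ba$ is not $\mu^+$-Knaster;
\item[(b)] $\bA*\ba$ is not $\mu^+$-cc for some $\mu^+$-cc algebra $\bA$;
\item[(c)] $\bA*\ba$ is not $\mu^+$-cc for some $\bA$ with $\cel(\bA)=\mu$ and $|\bA|\leq\mu^+$.
\end{description}
\end{theorem}

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. Let $\langle b_\alpha:\alpha<\mu^+\rangle$ witness (a). Take $X$ from \ref{proj}, and let $\alpha\,R\,\beta$ mean $b_\alpha\cap b_\beta=\bz$. Every $R$-independent set has size at most $\mu$, so \ref{opengraph} applies and gives $Y\subseteq X$.

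Let $G$ be the graph on $Y$ complementary to $R$, and put $\bA=\ba(G)$. The members of $\p(G)$ are the finite $R$-cliques in $Y$. So $\bA$ is $\mu^+$-cc, and $|\bA|\leq\mu^+$.

For distinct $\alpha,\beta\in Y$, either $b_\alpha\cap b_\beta=\bz$ or $e_\alpha\cap e_\beta=\bz$. Hence the elements $e_\alpha\cap b_\alpha$ $(\alpha\in Y)$ are pairwise disjoint in $\bA*\ba$. Finally, $\cel(\bA)<\mu$ would contradict (\ref{ER}), so $\cel(\bA)=\mu$.
\end{proof}

\section{Getting $\theta$-Knaster algebras that are not $\mu^+$-Knaster}

Throughout this section $\mu$ is a singular strong limit, $2^\mu=\mu^+$ and $\kappa=\cf(\mu)$. We fix a regular $\theta>\kappa$ and a sequence $\langle\mu_j:j<\kappa\rangle$ satisfying the conclusion of \ref{levels}.

The vertices of our graph will be branches of a tree of height $\kappa$, and adjacency will be decided where two branches split. The obstacle to a small chain condition is that, at a limit level $i$, many branches can accumulate on a small subtree. We overcome it by writing a sparse code for the first $i$ entries of each branch into labels placed \emph{below} level $i$.

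\begin{construction}\label{constr}
\textbf{The levels.} For $j<\kappa$ let
\[\chi_j=2^{\mu_j},\qquad X_j=\{(a,b):a<b<(2^{\chi_j})^+\}.\]
The \emph{shift graph} on $X_j$ joins $(a,b)$ to $(b,c)$. Let $I_j$ consist of the unions of at most $\chi_j$ independent subsets of $X_j$. It is closed under unions of $\chi_j$ sets.

Moreover $X_j\notin I_j$. To see this, let $d:X_j\to\chi_j$. There are $b<c$ with $\{d(a,b):a<b\}=\{d(a,c):a<c\}$. Then $d(b,c)=d(a,b)$ for some $a<b$, so a colour class of $d$ contains an edge.

\smallskip
\textbf{The branches.} We have $|\prod_{j<\kappa}I_j|\leq\mu^\kappa=\mu^+$. List this product as $\langle\langle A^\xi_j:j<\kappa\rangle:\xi<\mu^+\rangle$. Write each $\beta<\mu^+$ as an increasing union $\bigcup_{j<\kappa}W^\beta_j$ with $|W^\beta_j|\leq\mu_j$, and choose
\[x_\beta(j)\in X_j\setminus\bigcup\{A^\xi_j:\xi\in W^\beta_j\}.\]
Then:
\begin{description}
\item[$(*)$] if $\xi<\beta<\mu^+$, then $x_\beta(j)\notin A^\xi_j$ for all large enough $j<\kappa$.
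\end{description}

\textbf{The labels.} Fix a $\theta$-sparse sequence $\langle u_\beta:\beta<\mu^+\rangle$ in $[\mu]^{\leq\kappa}$. Let $\Lambda$ be the set of nonzero limit ordinals below $\kappa$. Note that $|\prod_{k<j}X_k|\leq2^{\mu_j}$ for all $j<\kappa$. So for $i\in\Lambda$ we can fix a $\theta$-sparse sequence $\langle u^i(v):v\in\prod_{k<i}X_k\rangle$ in $[\mu_i]^{\leq\kappa}$. The \emph{label} of $\beta$ at level $j$ is
\[t_\beta(j)=\Big(x_\beta\rest j,\ \ u_\beta\cap\mu_j,\ \ \big\langle u^i(x_\beta\rest i)\cap\mu_j:i\in\Lambda\big\rangle\Big).\]
The last entry ranges over all $i\in\Lambda$, including those above $j$. There are at most $\chi_j$ labels at level $j$. The label $t_\beta(j)$ determines $t_\beta(k)$ and $x_\beta(k)$ for every $k<j$.

\smallskip
\textbf{The graph.} Say that $\alpha,\beta<\mu^+$ are \emph{adjacent at level $j$} if $t_\alpha(j)=t_\beta(j)$ and $x_\alpha(j),x_\beta(j)$ are adjacent in the shift graph. In that case $j$ is the first place where $x_\alpha$ and $x_\beta$ differ. Let $G$ be the graph on $\mu^+$ joining the pairs that are adjacent at some level.
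\end{construction}

\begin{lemma}\label{edges}
If $Y\in[\mu^+]^{\mu^+}$, then for all large enough $j<\kappa$ two members of $Y$ are adjacent at level $j$. In particular, $\ba(G)$ is not $\mu^+$-Knaster.
\end{lemma}

\begin{proof}
Let $N$ be the set of levels at which no two members of $Y$ are adjacent. For $j\in N$ put $A_j=\{x_\beta(j):\beta\in Y\}$, and otherwise put $A_j=\emptyset$. If $j\in N$, then for each label $t$ the set $\{x_\beta(j):\beta\in Y,\ t_\beta(j)=t\}$ is independent. So $A_j\in I_j$ for all $j$, and $\langle A_j:j<\kappa\rangle$ appears in our list, say with index $\xi$. Applying $(*)$ to some $\beta\in Y$ above $\xi$ shows that $N$ is bounded.
\end{proof}

\begin{lemma}\label{knaster}
$\ba(G)$ is $\theta$-Knaster.
\end{lemma}

\begin{proof}
Let $\theta$ members of $\p(G)$ be given. We may assume that they have one size $n$, and we enumerate each of them. It suffices to apply the following claim $n^2$ times, once for each pair of positions.

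\begin{claim}
Let $|Z|=\theta$. For $\xi\in Z$ let $\alpha_\xi,\beta_\xi$ be non-adjacent vertices, possibly equal. Then there is $Z'\in[Z]^\theta$ such that $\alpha_\xi,\beta_\zeta$ are non-adjacent for all $\xi,\zeta\in Z'$.
\end{claim}

\noindent\emph{Why?} For $j<\kappa$ put
\[T_j=\{(t_{\alpha_\xi}(j),t_{\beta_\xi}(j)):\xi\in Z\}.\]
Suppose first that $|T_j|<\theta$ for all $j$. The union of the sets $u_{\alpha_\xi}\cup u_{\beta_\xi}$ then meets each $\mu_j$ in fewer than $\theta$ points. As $\kappa<\theta=\cf(\theta)$, this union has size $<\theta$. By sparseness there are fewer than $\theta$ pairs $(\alpha_\xi,\beta_\xi)$. So the pair is constant on a set of size $\theta$, and we are done.

Otherwise let $i$ be least with $|T_i|=\theta$. We now shrink $Z$ several times, keeping its size $\theta$. First make the pairs $(t_{\alpha_\xi}(i),t_{\beta_\xi}(i))$ distinct for distinct $\xi$, and apply \ref{delta} to them. The two coordinates are not both constant, so $t_{\alpha_\xi}(i)\neq t_{\beta_\zeta}(i)$ for $\xi\neq\zeta$. Thus $\alpha_\xi,\beta_\zeta$ are adjacent at no level $j\geq i$. It remains to deal with the levels below $i$, and we may assume $i>0$.

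\smallskip
\emph{Case 1: $i=k+1$.} Since $|T_k|<\theta$, we may assume that $t_{\alpha_\xi}(k)$ and $t_{\beta_\xi}(k)$ do not depend on $\xi$. Then adjacency of $\alpha_\xi,\beta_\zeta$ at a level below $k$ does not depend on $\xi,\zeta$. It fails for $\xi=\zeta$, so it always fails.

Next apply \ref{delta} to the four-term sequences $x_{\alpha_\xi}(k)^\frown x_{\beta_\xi}(k)$. Suppose $\xi\neq\zeta$ and $\alpha_\xi,\beta_\zeta$ are adjacent at level $k$. Then the two constant labels are equal, and the last entry of one of $x_{\alpha_\xi}(k)$, $x_{\beta_\zeta}(k)$ is the first entry of the other. By \ref{delta} the same equation holds with $\zeta$ replaced by $\xi$. So $\alpha_\xi,\beta_\xi$ are adjacent, a contradiction.

\smallskip
\emph{Case 2: $i\in\Lambda$.} Let
\[S=\bigcup_{\xi\in Z}\big(u^i(x_{\alpha_\xi}\rest i)\cup u^i(x_{\beta_\xi}\rest i)\big)\subseteq\mu_i.\]
For $j<i$, the labels at level $j$ record the intersections of these sets with $\mu_j$, and $|T_j|<\theta$. So $|S\cap\mu_j|<\theta$. Since $\mu_i=\sup_{j<i}\mu_j$, we get $|S|<\theta$. By sparseness of $u^i$ we may assume that $x_{\alpha_\xi}\rest i=v$ and $x_{\beta_\xi}\rest i=w$ do not depend on $\xi$.

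If $v=w$, no adjacency occurs below $i$. Otherwise it can occur only at the first level $k<i$ where $v$ and $w$ differ. As $|T_k|<\theta$, we may also fix the two labels at level $k$. Now adjacency of $\alpha_\xi,\beta_\zeta$ at level $k$ does not depend on $\xi,\zeta$, and it fails for $\xi=\zeta$.

This proves the claim and the lemma.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
If $\mu$ is a singular strong limit cardinal, $\kappa=\cf(\mu)$, $2^\mu=\mu^+$ and
\[\theta=\min\{(2^\kappa)^+,\kappa^{+4}\},\]
then there are Boolean algebras $\ba_1,\ba_2$ such that $\cel(\ba_1)=\mu$, $\ba_2$ is $\theta$-Knaster, and $\cel(\ba_1*\ba_2)=\mu^+$. In particular, $\cel(\ba_2)\leq\min\{2^\kappa,\kappa^{+3}\}$.
\end{theorem}

\begin{proof}
By \ref{levels}, Construction \ref{constr} can be carried out for this $\theta$. Put $\ba_2=\ba(G)$. It is $\theta$-Knaster by \ref{knaster}, so $\cel(\ba_2)<\theta<\mu$. It is not $\mu^+$-Knaster by \ref{edges}. Let $\ba_1$ be given by \ref{partner}(c). Both algebras have size at most $\mu^+$, so $\cel(\ba_1*\ba_2)$ is exactly $\mu^+$.
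\end{proof}

\begin{remark}
\begin{enumerate}
\item Any $\sigma$ with $\kappa^{+3}\leq\sigma<\mu$ can be the value of $\cel(\ba_2)$. Take the direct product of $\ba_2$ with the finite--cofinite algebra on $\sigma$.
\item The proof uses $\theta$ only through \ref{levels}. Sparse families for a smaller regular $\theta>\kappa$ would therefore improve the theorem at once.
\item By \cite[7.3]{Sh575}, it is consistent with GCH, relative to large cardinals, that every $\aleph_1$-Knaster algebra is $\aleph_{\omega+1}$-Knaster. So the Knaster property in \ref{main} cannot in general be brought down to $\kappa^+$.
\end{enumerate}
\end{remark}

The last item does not exclude the optimal \emph{cellularity} $\kappa$. That value is attained after adding one Cohen set, with no approachability assumption. Using a Cohen real to produce chain conditions is an idea of Roitman \cite{Ro}.

\begin{proposition}\label{cohen}
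Let $\mu$ be a singular strong limit, $2^\mu=\mu^+$ and $\cf(\mu)=\kappa=\kappa^{<\kappa}$. After adding one Cohen subset of $\kappa$, Problem \ref{prob} has a solution with $\cel(\ba_2)=\kappa$.
\end{proposition}

\begin{proof}
Carry out \ref{constr} in the ground model, and let $r:\kappa\to2$ be generic for ${}^{<\kappa}2$. Let $G_r$ join the pairs adjacent at a level $j$ with $r(j)=1$. The forcing has size $\kappa$. So it preserves the assumptions on $\mu$, and any new set of regular size $\lambda>\kappa$ consisting of old objects has an old subset of size $\lambda$. Since $r(j)=1$ for unboundedly many $j$, Lemma \ref{edges} shows that $\ba(G_r)$ is not $\mu^+$-Knaster. By \ref{partner} and (\ref{ER}), it remains to show that $\p(G_r)$ is $\kappa^+$-cc.

Otherwise some $q\in{}^{<\kappa}2$ forces that an old family $\{F_\xi:\xi<\kappa^+\}$ of sets of one finite size is an antichain in $\p(G_r)$. Let $N=q^{-1}\{1\}$. No two members of one $F_\xi$ are adjacent at a level in $N$.

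Apply \ref{delta} to the sequences listing, in a uniform order, $t_\beta(j)$ and the two entries of $x_\beta(j)$, for $\beta\in F_\xi$ and $j\in N$. Adjacency at a given level is expressed by equations between such terms. So we obtain $\xi\neq\zeta$ such that no two members of $F_\xi\cup F_\zeta$ are adjacent at a level in $N$. Only finitely many levels carry an adjacency inside $F_\xi\cup F_\zeta$. Extending $q$ by zeros past all of them forces $F_\xi\cup F_\zeta$ to be independent, a contradiction.
\end{proof}

\section{A consistency result}

We now show that $2^\mu=\mu^+$ cannot be omitted from \ref{main}.

\begin{theorem}\label{con}
Assume that
\begin{description}
\item[(a)] $\mu$ is supercompact and remains so after any $<\!\mu$-directed closed forcing;
\item[(b)] $\tau=\tau^{<\tau}>\mu^+$.
\end{description}
Then in some cardinal preserving extension $\mu$ is a strong limit of cofinality $\aleph_0$, $2^\mu=\tau$, and every Boolean algebra of cellularity $<\mu$ and cardinality $<\tau$ is $\mu$-linked.
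\end{theorem}

By Laver \cite{La}, (a) can be forced for any supercompact $\mu$. Adding a Cohen subset of $\mu^{++}$ afterwards preserves (a) and gives (b) with $\tau=\mu^{++}$. We need one more theorem of Shelah.

\begin{fact}[{\cite[8.6(1)]{Sh575}}]\label{linked}
If $\theta$ is regular and uncountable and $\chi^{\beth_\omega(\theta)}=\chi$, then every $\theta$-cc Boolean algebra of cardinality at most $2^\chi$ is $\chi$-linked.
\end{fact}

For $\tau=\mu^{++}$ we use only the case of cardinality at most $\chi^+$, which is in \cite[3.1]{Sh92}.

The extension is obtained by adding $\tau$ Cohen subsets of $\mu$ and then doing Prikry forcing with a specially chosen measure. Let $\bV_0$ be the ground model. Let $\q$ consist of the partial functions from $\tau\times\mu$ to $V_\mu$ of size $<\mu$. It is $<\!\mu$-directed closed, $\mu^+$-cc and of size $\tau$. Let $H\subseteq\q$ be generic, $g=\bigcup H$ and $\bV=\bV_0[H]$. In $\bV$ the cardinal $\mu$ is supercompact and $2^\mu=\tau=\tau^{<\tau}$.

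\begin{lemma}\label{measure}
In $\bV$ there is an elementary embedding $\bj:\bV\to M$ with critical point $\mu$ such that:
\begin{description}
\item[$(\dagger)$] for every set $\F$ of fewer than $\tau$ functions from $\mu$ to $V_\mu$, there is $F:\mu\to V_\mu$ with $\bj(F)(\mu)=\{\bj(f)(\mu):f\in\F\}$.
\end{description}
\end{lemma}

\begin{proof}
Let $\bi:\bV\to M$ witness that $\mu$ is $\tau$-supercompact. Then $M=M_0[\bi(H)]$, where $M_0=\bi(\bV_0)$. The forcing $\bi(\q)$ is $<\!\bi(\mu)$-closed in $M_0$, and $\bi(\mu)>\tau$. So every $\tau$-sequence from $M_0$ that lies in $\bV$, and hence in $M$, lies in $M_0$. Put $N=\bi(V_\mu)$. Since $\bi(\mu)$ is inaccessible in $M$, every subset of $N$ of size at most $\tau$ is an element of $N$.

For $\gamma\leq\tau$ and $a:\gamma\to N$, let $q_a$ be the function sending $(\bi(\xi),\mu)$ to $a(\xi)$ for $\xi<\gamma$. By the closure just noted, $q_a\in\bi(\q)$. Let $g_a$ agree with $q_a$ on $\dom(q_a)$ and with $\bi(g)$ elsewhere. Let $H_a$ be the set of conditions contained in $g_a$.

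Overwriting by $q_a$ is an isomorphism, lying in $M_0$, from the extensions of the condition $\bi(g)\rest\dom(q_a)\in\bi(H)$ onto the extensions of $q_a$. So $H_a$ is generic over $M_0$, and $M_0[H_a]=M$. For $p\in H$, the domain of $\bi(p)$ is included in $\bi(\tau)\times\mu$, so it misses $\dom(q_a)$. Hence $\bi(p)\in H_a$. Therefore $\bi\rest\bV_0$ extends to an elementary $\bi_a:\bV\to M$ with $\bi_a(g)=g_a$.

List the sets $\F$ occurring in $(\dagger)$ as $\langle\F_\xi:\xi<\tau\rangle$, each appearing unboundedly often. Define $a:\tau\to N$ recursively by
\[a(\xi)=\{\bi_{a\rest\xi}(f)(\mu):f\in\F_\xi\},\]
and put $\bj=\bi_a$.

Let $\F$ be given. By the $\mu^+$-cc and the regularity of $\tau$, there is $\xi$ such that $\F_\xi=\F$ and each $f\in\F$ has a name $\dot f$ using only conditions with domain in $\xi\times\mu$. The value of $\bi(\dot f)$ depends only on the generic function restricted to $\bi(\xi)\times\bi(\mu)$, where $g_a$ and $g_{a\rest\xi}$ agree. So $\bj(f)=\bi_{a\rest\xi}(f)$ for $f\in\F$. The function $F(\nu)=g(\xi,\nu)$ satisfies $\bj(F)(\mu)=g_a(\bi(\xi),\mu)=a(\xi)$, as required.
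\end{proof}

Fix this $\bj$ and the normal measure $U=\{A\subseteq\mu:\mu\in\bj(A)\}$.

\begin{definition}
A graph is \emph{$\mu$-covered} if it has a family of at most $\mu$ independent sets such that any two non-adjacent vertices, equal or not, lie together in one of them. This property passes to induced subgraphs.
\end{definition}

\begin{lemma}\label{refine}
In $\bV$, assume that
\begin{description}
\item[(a)] $|X|<\tau$, and $G_\nu$ is a $\mu$-covered graph on $X$ for each $\nu<\mu$;
\item[(b)] $\{\nu:\alpha,\beta\text{ are non-adjacent in }G_\nu\}\in U$ for all $\alpha,\beta\in X$.
\end{description}
Then there are $A_\alpha\in U$ $(\alpha\in X)$ such that, for every $\nu<\mu$, the set $\{\alpha\in X:\nu\in A_\alpha\}$ is independent in $G_\nu$.
\end{lemma}

\begin{proof}
Let $\langle L_{\nu,\xi}:\xi<\mu\rangle$ witness that $G_\nu$ is $\mu$-covered. By (b) there are functions $f_{\alpha\beta}:\mu\to\mu$ such that $\alpha,\beta\in L_{\nu,f_{\alpha\beta}(\nu)}$ for $U$-almost all $\nu$. Apply $(\dagger)$ to these functions to get $F$, and put
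\[\varphi_\alpha(\nu)=\{\xi\in F(\nu)\cap\mu:\alpha\in L_{\nu,\xi}\}\in V_\mu.\]
For $U$-almost all $\nu$ we have $f_{\alpha\beta}(\nu)\in\varphi_\alpha(\nu)\cap\varphi_\beta(\nu)$. Hence any two of the sets $\bj(\varphi_\alpha)(\mu)$ intersect.

Apply $(\dagger)$ again to get $K$ with $\bj(K)(\mu)=\{\bj(\varphi_\alpha)(\mu):\alpha\in X\}$. Then the sets
\[A_\alpha=\{\nu<\mu:\varphi_\alpha(\nu)\in K(\nu)\text{ and any two members of }K(\nu)\text{ intersect}\}\]
belong to $U$. If $\nu\in A_\alpha\cap A_\beta$, there is $\xi\in\varphi_\alpha(\nu)\cap\varphi_\beta(\nu)$. So $\alpha$ and $\beta$ both lie in the independent set $L_{\nu,\xi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{con}]
Force over $\bV$ with Prikry forcing for $U$; see \cite[\S1]{Gi} for the standard facts. Conditions are pairs $(s,A)$, where the \emph{stem} $s$ is a finite subset of $\mu$ and $A\in U$ lies above $s$. The generic set $C$ has order type $\omega$, is cofinal in $\mu$, and is almost included in every member of $U$. Cardinals are preserved, no bounded subsets of $\mu$ are added, and $2^\mu=\tau$ still holds.

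Write $s\Vdash^*\psi$ if $(s,A)\Vdash\psi$ for some $A\in U$. We use three properties:
\begin{description}
\item[(i)] exactly one of $s\Vdash^*\psi$ and $s\Vdash^*\neg\psi$ holds (the Prikry property);
\item[(ii)] for fixed $s$, one set $A$ witnesses any family of fewer than $\mu$ true relations $s\Vdash^*\psi$;
\item[(iii)] if $s\Vdash^*\psi$, then $s\cup\{\nu\}\Vdash^*\psi$ for $U$-almost all $\nu$.
\end{description}

In $\bV[C]$, let $\ba$ have cellularity $<\mu$ and cardinality at most $\lambda$, where $\mu\leq\lambda<\tau$. Fix a regular uncountable $\theta<\mu$ such that $\ba$ is $\theta$-cc. Choose names so that every condition forces that $\dot\ba$ is $\theta$-cc and that $\langle\dot b_\alpha:\alpha<\lambda\rangle$ lists $\dot\ba^+$, possibly with repetitions. Work in $\bV$. For each stem $s$ let $G_s$ be the graph on $\lambda$ joining $\alpha,\beta$ iff $s\Vdash^*\dot b_\alpha\cap\dot b_\beta=\bz$.

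\medskip
\noindent\textbf{Claim 1.} \emph{Each $G_s$ is $\mu$-covered.}

\smallskip
\noindent\emph{Why?} Take the free Boolean algebra on generators $z_\alpha$ $(\alpha<\lambda)$. Divide it by the ideal of all terms $w(z_{\alpha_1},\dots,z_{\alpha_n})$ such that $s\Vdash^*w(\dot b_{\alpha_1},\dots,\dot b_{\alpha_n})=\bz$, and call the quotient $\ba_s$.

If $\ba_s^+$ had $\theta$ pairwise disjoint elements, then by (i) and (ii) one condition would force the same about $\dot\ba$. So $\ba_s$ is $\theta$-cc. It has size at most $2^\mu$, and $\mu$ is inaccessible. By \ref{linked}, $\ba_s^+$ is a union of linked sets $K_\xi$ $(\xi<\mu)$. Let
\[L_{s,\xi}=\{\alpha<\lambda:[z_\alpha]\geq k\text{ for some }k\in K_\xi\}.\]
These sets are independent in $G_s$. If $\alpha,\beta$ are non-adjacent, then $[z_\alpha\cap z_\beta]$ belongs to some $K_\xi$, and so $\alpha,\beta\in L_{s,\xi}$.

\medskip
\noindent\textbf{Claim 2.} \emph{If $X$ is independent in $G_s$, then there are $A^{s,X}_\alpha\in U$ $(\alpha\in X)$ such that, for every stem $t$ end-extending $s$, the set $\{\alpha\in X:t\setminus s\subseteq A^{s,X}_\alpha\}$ is independent in $G_t$.}

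\smallskip
\noindent\emph{Why?} We define $G_t$-independent sets $X_t\subseteq X$ for $t$ end-extending $s$, by recursion on $|t|$. Start with $X_s=X$.

Given $X_t$, consider the restrictions of the graphs $G_{t\cup\{\nu\}}$ to $X_t$. (For $\nu$ not above $t$, use the graph without edges.) They satisfy \ref{refine}(a) by Claim 1, and \ref{refine}(b) by (i) and (iii). Let $A_{t,\alpha}$ $(\alpha\in X_t)$ be the sets given by \ref{refine}, and let $A_{t,\alpha}=\mu$ for $\alpha\in X\setminus X_t$. For $\nu$ above $t$ put
\[X_{t\cup\{\nu\}}=\{\alpha\in X_t:\nu\in A_{t,\alpha}\}.\]
By normality, the set
\[A^{s,X}_\alpha=\{\nu<\mu:\nu\in A_{t,\alpha}\text{ for all }t\subseteq\nu\text{ end-extending }s\}\]
belongs to $U$. By induction on $|t|$, if $\alpha\in X$ and $t\setminus s\subseteq A^{s,X}_\alpha$, then $\alpha\in X_t$. This proves Claim 2.

\medskip
For each stem $s$ and each $\alpha<\lambda$, choose $X(s,\alpha)$ to be one of the sets $L_{s,\xi}$ that contain $\alpha$. By normality again,
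\[A_\alpha=\{\nu<\mu:\nu\in A^{s,X(s,\alpha)}_\alpha\text{ for all stems }s\subseteq\nu\}\in U.\]
In $\bV[C]$, choose a finite initial segment $s_\alpha$ of $C$ with $C\setminus s_\alpha\subseteq A_\alpha$. Give $\alpha$ the colour $(s_\alpha,X(s_\alpha,\alpha))$. There are at most $\mu$ colours.

Suppose that $\alpha,\beta$ have the same colour $(s,X)$ and $b_\alpha\cap b_\beta=\bz$. Some condition in the generic filter forces the latter, and we may take its stem $t$ to be an initial segment of $C$ extending $s$. Then $\alpha,\beta$ are adjacent in $G_t$. But $\alpha,\beta\in X$ and $t\setminus s\subseteq A^{s,X}_\alpha\cap A^{s,X}_\beta$, which contradicts Claim 2. So the colours divide $\ba^+$ into at most $\mu$ linked sets.
\end{proof}

\begin{conclusion}
In the model of \ref{con}, let $\cel(\ba_2)<\mu$ and let $\lambda$ be regular with $\mu<\lambda<2^\mu$. Then $\ba_2$ is $\lambda$-Knaster, so $\ba_1*\ba_2$ is $\lambda$-cc whenever $\ba_1$ is. In particular,
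\[\cel(\ba_1)\leq\mu\ \ \&\ \ \cel(\ba_2)<\mu\quad\Rightarrow\quad\cel(\ba_1*\ba_2)\leq\mu.\]
\end{conclusion}

\begin{proof}
Any $\lambda$-sequence in $\ba_2^+$ lies in a subalgebra of size at most $\lambda$. That subalgebra is $\mu$-linked, so $\lambda$ terms of the sequence lie in one linked set. For the last assertion take $\lambda=\mu^+$.
\end{proof}

We leave the following questions open.

\begin{problem}\label{open}
If $\mu$ is a singular strong limit and $2^\mu=\mu^+$, does Problem \ref{prob} always have a solution with $\cel(\ba_2)=\cf(\mu)$? By \ref{partner}, it is the same to ask for a $\cf(\mu)^+$-cc algebra that is not $\mu^+$-Knaster.
\end{problem}

\begin{problem}
Can the conclusion above hold for every regular $\lambda\in(\mu,2^\mu]$, as expected in \cite[4.5(3)]{Sh575}? Our argument gives all such $\lambda$ except $2^\mu$. Can \ref{con} be obtained at $\aleph_\omega$, or at a cardinal of uncountable cofinality?
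\end{problem}

\end{document}
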